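\documentclass[twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bL}{{\mathbb L}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\wP}{\widetilde P}
\newcommand{\wL}{\widetilde L}
\newcommand{\XR}{X_{\bR}}
\newcommand{\APg}{\overline{\operatorname{AP}}_g}
\newcommand{\Sym}{\operatorname{Sym}}
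\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}

\title[Extra components along the Jacobian locus]
{Extra components of the functorial compactification of $A_g$ along the Jacobian locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{}
We start from the compactification of $A_g$ constructed by Alexeev in \cite{A2}. It parametrizes triples $G\curvearrowright P\supset\Theta$. Here $G$ is a semiabelian variety of dimension $g$, $P$ is a seminormal projective variety on which $G$ acts with finitely many orbits and toric stabilizers, and $\Theta$ is an ample Cartier divisor containing no orbit. Let $X$ be the character lattice of the toric part of $G$. In the principally polarized case the orbits are indexed by the cells, modulo $X$, of an $X$-periodic decomposition of $\XR$ into lattice polytopes, called the \emph{type} of the triple. We write $\APg$ for the moduli stack, over an algebraically closed field $k$ of any characteristic.

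The closure of $A_g$ is the \emph{main component}. Up to normalization its coarse space is the 2nd Voronoi compactification \cite{A2,Ol}; for the question of its normality see \cite[\S1.2]{CV}. From $g=4$ on there are other irreducible components. As in \cite{A1}, we call them ETs.

The Torelli map extends to $\overline M_g\to\APg$. It sends a stable curve $C$ to the point $[C]$ given by the compactified Jacobian in degree $g-1$ with its theta divisor \cite{A3}. Alexeev found in \cite{A1} that for $g\le4$ the point $[C]$ lies on an ET exactly when the dual graph of $C$ is non-planar. He conjectured the same for all $g$, and singled out $K_5$ as the test case. Later work compared the toroidal compactifications near the Torelli image \cite{AB} and on the larger matroidal locus \cite{MV}, described the singularities of the compactified Jacobians themselves \cite{CKV}, and enumerated periodic triangulations in low dimension \cite{DSG}. To our knowledge neither implication of the conjecture has been decided.

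In this paper we find the local equations of $\APg$ at every point of the Torelli image, and more generally of the matroidal locus, for all $g$. One half of the conjecture turns out to be true. The other half fails for every $g\ge5$, and it fails for $K_5$. The correct condition is that the dual graph can be \emph{contracted} onto $K_{3,3}$, with no deletion of edges. We take up the following topics in turn:
\begin{enumerate}
\item Which ETs meet the Jacobian locus.
\item How to count the extra parameters.
\item The two exceptional dicings in detail.
\item Why cubic graphs give nothing new.
\item How the pieces fit together.
\item Where the local equations come from.
\end{enumerate}

\section{Which ETs meet the Jacobian locus}

A \emph{system} on a lattice $X\simeq\bZ^r$ is a finite spanning set $E\subset X^*$ of nonzero, pairwise non-proportional forms, each independent subset of which extends to a basis of $X^*$. The signs of the forms are immaterial. Up to isomorphism, systems are the same as simple regular matroids. The hyperplanes $e=m$, for $e\in E$ and $m\in\bZ$, cut $\XR$ into a Delaunay decomposition $\Delta_E$, called a \emph{dicing} \cite{ER}. The points of the main component whose type is a dicing form the \emph{matroidal locus}. There are three basic examples.
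\begin{enumerate}
\item \emph{Graphic} systems are the spanning subsets of $\{x_i-x_j\}$ on $\bZ^{r+1}/\bZ(1,\dots,1)$.
\item The \emph{cographic} system $E_\Gamma$ of a connected graph $\Gamma$ consists of the edges, viewed as forms on $H_1(\Gamma,\bZ)$, with zeros and repetitions discarded. It is graphic if $\Gamma$ is planar. The type of $[C]$ is the dicing by $E_\Gamma$, where $\Gamma$ is the dual graph of $C$ \cite{A3}.
\item $R_{10}$ consists of the ten forms $\pm(x_i+x_j+x_l)$, with $i,j,l$ distinct, on the hyperplane $\sum x_i=0$ in $\bR^6$. The lattice is the one on which they are integral.
\end{enumerate}
Any subset $S\subset E$ is a system on the image $X_S$ of $X\to\bZ^S$.

\begin{defn}
A subset $K\subset E$ is \emph{exceptional} if it is isomorphic to $E_{K_{3,3}}$ or to $R_{10}$. The set of exceptional subsets is denoted by $\cK(E)$.
\end{defn}

\begin{thm}\label{thm:local}
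Let $p$ be a point of the main component of $\APg$ of type $\Delta_E$. The universal deformation ring of $p$ is
\[
k[[\,s_1,\dots,s_n,\ t_e\ (e\in E),\ u_K\ (K\in\cK(E))\,]]\big/\big(t_eu_K : e\in K\big),
\]
where $n=g(g+1)/2-|E|$. The main component is the branch on which all $u_K$ vanish. The other branches correspond to the nonempty unions $S$ of exceptional subsets, and have dimension
\[
g(g+1)/2-|S|+|\cK(S)|\ \le\ g(g+1)/2-8 .
\]
\end{thm}

Thus along the matroidal locus the stack $\APg$ is reduced and its main component is smooth. The very large ETs found in \cite{A1} never reach this locus.

We say that $\Gamma$ \emph{contracts onto} $K_{3,3}$ if its vertices can be partitioned into six connected sets so that exactly nine edges join different sets, and these edges form a $K_{3,3}$.

\begin{thm}\label{thm:jac}
For a stable curve $C$ with dual graph $\Gamma$ the following are equivalent:
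\begin{enumerate}
\item $[C]$ lies on an ET;
\item the stack $\APg$ is singular at $[C]$;
\item $\Gamma$ contracts onto $K_{3,3}$.
\end{enumerate}
Hence the curves that map to ETs form the closure of the strata of $\overline M_g$ with dual graph $K_{3,3}$. For $g\ge4$ this locus has pure codimension $9$.
\end{thm}

Theorem \ref{thm:jac} follows at once from Theorem \ref{thm:local}. The subsystem of $E_\Gamma$ given by a set of edges is the cographic system of the graph obtained by contracting all other edges. So it is never $R_{10}$. By Whitney's theorem, nine edges give $E_{K_{3,3}}$ exactly when the contracted graph is $K_{3,3}$. (For standard facts about matroids we refer to \cite{Ox}.)

\begin{exmp}
If $\Gamma$ is planar then $[C]$ lies on no ET, as Alexeev predicted. Now replace one edge of $K_{3,3}$ by $g-3\ge2$ parallel edges and take all components rational. This is a stable curve of genus $g$ with a non-planar graph, and $[C]$ is a smooth point of $\APg$. The same conclusion holds for $K_5$, for every 4-edge-connected graph, and for the Petersen graph.
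\end{exmp}

\begin{exmp}
For $g=4$ and $E=E_{K_{3,3}}$ we recover the 2-dimensional ET of \cite{A1}. For $g=5$ and $E=R_{10}$ we get a 6-dimensional ET. This dicing occurs when cubic threefolds degenerate to the Segre cubic \cite{Gw}.
\end{exmp}

The rest of the paper proves Theorem \ref{thm:local}. Its combinatorial core is Theorem \ref{thm:comb}, proved in Sections \ref{sec:count}--\ref{sec:glue}. Section \ref{sec:eq} turns that theorem into equations.

\section{How to count the extra parameters}\label{sec:count}

We use some standard consequences of unimodularity. Minimal dependences in $E$ have coefficients $\pm1$ and are the same over every field. A plane contains at most three elements of $E$; if it contains three, they form a \emph{triangle}. Restricting $E$ to $\ker e$ and discarding zeros and repetitions gives a system. The lattice points of a cell $\delta$ are its vertices, and each lattice point of $d\delta$ is a sum of $d$ vertices \cite{BT}. In particular, the vertices generate the affine lattice in the span of $\delta$.

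Call a subset of $X$ \emph{$e$-narrow} if the values of $e$ on it differ by at most $1$. A subset lies in a cell if and only if it is $e$-narrow for all $e$. Cells of codimension $1$ are \emph{walls}. We put $\bT=\XR/X$, and write $\bT_S$ for the subtorus on which a subset $S\subset E$ vanishes.

Let $\bX=\bZ\oplus X$, and define the \emph{weight} $\bZ[X]\to\bX$ by $[x]\mapsto(1,x)$. Elements of weight zero are \emph{relations}. They form the square $I^2$ of the augmentation ideal, and their quotient by translations is $I^2/I^3=\Sym^2X$. A homomorphism from this group to an abelian group $F$ is a quadratic function $X\to F$ modulo affine functions or, by taking second differences, a symmetric bilinear form. For example, the function $e(e-1)/2$, whose bilinear form is $e\otimes e$, gives $q_e:\Sym^2X\to\bZ$. It vanishes on relations with $e$-narrow support.

\begin{defn}
Let $\bL_\delta$ be the group of relations supported in a cell $\delta$. Let $\Lambda(E)$ be the quotient of $\bigoplus_\delta\bL_\delta$ by the identifications coming from inclusions of faces and from translations. We denote by $D(E)$ the kernel of the natural map $\pi:\Lambda(E)\to\Sym^2X$.
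\end{defn}

A homomorphism $\Lambda(E)\to F$ assigns to each cell a function on its vertices modulo affine functions, compatibly with faces and translations. So $\Hom(\Lambda(E),\bR)$ is the space $H^0(\Delta,\widehat\bL)$ of \cite{A1}, and $D(E)$ measures the part of it not explained by quadratic forms.

We also need to know how $D(E)$ interacts with the smoothing of walls. Fix $e\in E$, a cell $\eta$ of the decomposition of $\XR$ defined by $E-e$, and an integer $m$ interior to $e(\eta)$. Then
\[
\sigma_\pm=\eta\cap\{0\le\pm(e-m)\le1\},\qquad w=\sigma_+\cap\sigma_-
\]
are cells of $\Delta_E$, and $w$ is a facet of both $\sigma_\pm$.

\begin{defn}
An \emph{$e$-crossing} at $(\eta,m)$ is a relation $\rho=[x_+]+[x_-]-\bn$, where $x_\pm$ is a vertex of $\sigma_\pm$ outside $w$, and $\bn\in\bZ[X]$ is supported in $w$. Two crossings at the same $(\eta,m)$ are \emph{adjacent}.
\end{defn}

Crossings exist at every $(\eta,m)$, and they remain crossings when $\eta$ is enlarged. An $e$-crossing has $q_e(\rho)=1$ and $q_f(\rho)=0$ for $f\ne e$. If $\rho,\rho'$ are adjacent then $\rho-\rho'=\lambda_++\lambda_-$ with $\lambda_\pm\in\bL_{\sigma_\pm}$, uniquely up to $\bL_w$. This defines a class $\langle\rho-\rho'\rangle\in\Lambda(E)$, which does not depend on $\eta$.

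An \emph{$e$-loop} is a sequence of $e$-crossings $\rho_0,\dots,\rho_n$ in which consecutive terms are adjacent and $\rho_n$ is a translate of $\rho_0$. Its \emph{monodromy} $\sum\langle\rho_i-\rho_{i-1}\rangle$ lies in $D(E)$. Let $D_e(E)$ be the subgroup generated by these monodromies.

For $S\subset E$ the projection $X\to X_S$ induces a map $D(E)\to D(S)$, and
\begin{equation}\label{eq:funct}
D_e(E)\ \text{ maps into } D_e(S) \text{ if } e\in S,\quad\text{and to } 0 \text{ if } e\notin S.
\end{equation}
In the first case loops map to loops. In the second case each $\rho_i$ maps into a cell of $\Delta_S$, and the sum telescopes. We can now state the result we are after.

\begin{thm}\label{thm:comb}
For every system $E$:
\begin{enumerate}
\item the map $D(E)\to\bigoplus_{K\in\cK(E)}D(K)$ is an isomorphism, and each $D(K)$ is infinite cyclic;
\item it takes $D_e(E)$ onto $\bigoplus_{K\ni e}D(K)$;
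\item any $n\ge1$ exceptional subsets together have at least $n+8$ elements.
\end{enumerate}
\end{thm}

We begin with two lemmas on removing an element.

\begin{lem}\label{lem:conn}
Up to translation, any two $e$-crossings are joined by a chain of adjacent ones.
\end{lem}

\begin{proof}
Write the triangles through $e$ as $\{e,a_i,a_i+e\}$. We claim that the $a_i$ are independent modulo $e$. A minimal dependence would read $\sum_{i=1}^n\pm a_i=me$ with $n\ge2$. Replacing some of the $a_i$ by $a_i+e$ makes $m$ run through $n+1$ consecutive integers. All of them lie in $\{0,\pm1\}$, so $n=2$ and $m=0$ occurs. But two triangles cannot share two elements.

Consequently the subtori $a_i=0$ do not disconnect $\bT_e$. Join two walls in $\bT_e$ by a general path avoiding these subtori. The path passes from one wall to the next through a cell lying on just one other hyperplane. Such a cell is a section of a wall $\eta$ for $E-e$, and a crossing at $\eta$ is a crossing at both maximal cells containing $\eta$.
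\end{proof}

Choose one $e$-crossing $\rho_e$ for each $e$.

\begin{lem}\label{lem:del}
\textup{(a)} If $E-e$ spans, then $D(E-e)=D(E)/D_e(E)$.

\textup{(b)} $\Sym^2X=\im\pi\oplus\bigoplus_e\bZ\rho_e$. In particular, the tensors $e\otimes e$ are linearly independent over every field.
\end{lem}

\begin{proof}
Let $\Lambda^+$ be generated by $\Lambda(E)$ and the $e$-crossings, with translates identified and with $\rho-\rho'=\langle\rho-\rho'\rangle$ for adjacent crossings. By Lemma \ref{lem:conn},
\[
\Lambda^+=\Lambda(E)/D_e(E)\ \oplus\ \bZ\rho_e .
\]
We construct an inverse to the natural map $\Lambda^+\to\Lambda(E-e)$. The hyperplanes $e=m$ cut a cell $\eta$ of $\Delta_{E-e}$ into cells $\sigma_0,\dots,\sigma_n$. Choose a crossing $\rho_i$ through each $w_i=\sigma_{i-1}\cap\sigma_i$. Given a relation in $\bL_\eta$ with $n\ge1$, subtract the unique multiple of $\rho_n$ that makes the coefficients on the top level of $e$ sum to zero. That level can then be cleared by an element of $\bL_{\sigma_n}$, unique modulo $\bL_{w_n}$. Continuing downwards we obtain a map $\bL_\eta\to\Lambda^+$. It does not depend on the $\rho_i$, so it is compatible with faces and translations. This is the inverse. Since $q_e\pi$ is the projection to $\bZ\rho_e$, (a) follows.

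We also see that $\im\pi_{E-e}=\im\pi_E+\bZ\rho_e$. If $E$ is a basis, the maximal cells are cubes; then $\im\pi$ contains the mixed monomials of $\Sym^2X$ and the crossings give the squares. By induction on $|E|$, $\im\pi$ and the $\rho_e$ always generate. Applying the $q_e$ shows that the sum is direct.
\end{proof}

By Lemma \ref{lem:del}(a) and \eqref{eq:funct}, \emph{if Theorem \ref{thm:comb} holds for $E$ then it holds for every spanning subset of $E$.} The cells of the full system $\{x_i-x_j\}$ are simplices, so its group $\Lambda$ is zero, and it has no exceptional subsets. Hence the theorem holds for graphic systems, with $D(E)=0$.

\section{The two exceptional dicings in detail}\label{sec:exc}

\begin{prop}\label{prop:exc}
If $K$ is $E_{K_{3,3}}$ or $R_{10}$, then $D(K)\simeq\bZ$ and $D_e(K)=D(K)$ for all $e\in K$. So Theorem \ref{thm:comb} holds for $K$.
\end{prop}

\begin{proof}
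In both cases $K-e$ is spanning and graphic. So $\cK(K)=\{K\}$, and $D_e(K)=D(K)$ by Lemma \ref{lem:del}(a). By Lemma \ref{lem:del}(b), $\im\pi$ has rank $10-9=1$ in the first case and $15-10=5$ in the second. We must show that $\Lambda(K)$ is $\bZ^2$, respectively $\bZ^6$.

The dicing for $K_{3,3}$ is the decomposition $\Delta_{RT}$ of \cite{A1}. Modulo $X$ its maximal cells are 18 simplices and two simplicial 4-polytopes with 6 vertices. Hence $\Lambda=\bZ^2$.

For $R_{10}$, let $\epsilon_i$ be the orthogonal projection of the $i$-th coordinate vector to $\sum x_i=0$. Shift the dicing by $\epsilon_1$, so that its hyperplanes become $e\in\frac12+\bZ$. One cell is $\Pi=\{|e|\le\frac12 \text{ for all } e\}$, with the 12 vertices $\pm\epsilon_i$. For each 3-element set $J$ it has a facet $\sum_Jx_i=\frac12$. The six vertices of this facet satisfy the single relation
\[
\sum_{i\in J}\epsilon_i=\sum_{j\notin J}(-\epsilon_j).
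\]
Thus these 20 facets are simplicial and not centrally symmetric, so no two of them are translates. The cell on the other side of such a facet is a pyramid over it. Indeed, on the level $\sum_Jx_i=\frac32$ the nine sums with two indices in $J$ are at most $\frac12$ and have mean $\frac12$, which leaves a single point. The base is the only facet of the pyramid that is not a simplex, so the 20 pyramids are distinct modulo $X$.

The characteristic polynomial of $R_{10}$ is
\[
\chi(t)=t^5-10t^4+45t^3-105t^2+120t-51 .
\]
By Zaslavsky's formula and its toric version \cite{ERS}, there are $|\chi(0)|=51$ maximal cells modulo $X$, and $|\chi(-1)|=332$ maximal cells contain a given vertex. So the 51 cells have 332 vertices in total. Since $332=12+20\cdot7+30\cdot6$, the remaining 30 cells are simplices. A pyramid has the same relations as its base. Hence $\Lambda=\bL_\Pi\simeq\bZ^6$.
\end{proof}

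\section{Why cubic graphs give nothing new}\label{sec:cubic}

In this section $\Gamma$ is a simple 3-connected cubic graph with at least 8 vertices which is \emph{cyclically 4-edge-connected}: every cut with at least two vertices on each side has at least four edges. Then $r\ge5$, the edges are distinct elements of $E=E_\Gamma$, and the triangles of $E$ are the sets $L_v$ of edges at a vertex $v$.

No subset of $E$ is isomorphic to $E_{K_4}$, since its four pairwise intersecting triangles would force $\Gamma=K_4$. Every system of rank 3 is contained in $E_{K_4}$. So for an edge $uv$ the span of $L_u\cup L_v$ contains only these five edges. Also, $\cK(E)$ is empty: each of the six vertex sets in a contraction onto $K_{3,3}$ has a cut of size 3, and so would be a single vertex.

\begin{prop}\label{prop:cubic}
For such $\Gamma$ one has $D(E_\Gamma)=0$, so Theorem \ref{thm:comb} holds for $E_\Gamma$.
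\end{prop}

We will reduce this to a statement about cubic forms. It is an analogue of Petri's theorem for the graph curves of \cite{BE}.

Let $F$ be a field and $V=X^*\otimes F$. Call a 3-tensor \emph{admissible} if it is symmetric and has the form
\[
\Phi=\sum_{e\in E}e\otimes e\otimes f_e,\qquad f_e\in V .
\]
By Lemma \ref{lem:del}(b), $\Phi$ determines the $f_e$. Examples are the cubes $e^{\otimes3}$ and, for each triangle with $a+b+c=0$, the \emph{triangle tensor} given by $(f_a,f_b,f_c)=(b,c,a)$. Linear combinations of these will be called \emph{standard}. By a dimension count, every symmetric 3-tensor in the plane of a triangle is standard.

\begin{lem}\label{lem:petri}
For $\Gamma$ as above, every admissible tensor is standard.
\end{lem}

\begin{proof}
First consider a graphic system instead of $E_\Gamma$, and let $\epsilon_i\in X$ be the coordinate vectors. For distinct $i,j,l$ we have $\Phi(\epsilon_i,\epsilon_j,\epsilon_l)=-f_{ij}(\epsilon_l)$, where $f_{ij}=0$ if $x_i-x_j$ is not in the system. By symmetry this value vanishes unless $i,j,l$ give a triangle. After subtracting triangle tensors it always vanishes. Then $f_{ij}$ is a multiple of $x_i-x_j$, and $\Phi$ is standard.

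We now use Wormald's theorem \cite{Wo}. The graphs $\Gamma$ with 8 vertices are the cube and the M\"obius ladder. Each larger one arises from a graph $\Gamma'$ of the same class by subdividing two non-adjacent edges and joining the new vertices. The cube is planar, so it has been dealt with.

The M\"obius ladder has vertices $\bZ/8$, edges $\{i,i+1\}$ and chords $\{i,i+4\}$. Let $C_i$ be the cycle $(i,i+1,i+5,i+4)$. The cycles $C_i$ and $C_{i+2}$ are disjoint, so $\Phi(C_i,C_{i+2},\cdot)=0$. By symmetry $\sum_e e(C_i)f_e(C_{i+2})\,e=0$. The four edges of $C_i$ are independent, so $f_e(C_{i+2})=0$ for each of them. For the chord $e=\{0,4\}$ this says that $f_e$ vanishes on $C_1$ and $C_2$, that is, $f_e$ lies in the span of $L_0\cup L_4$. Subtracting a standard tensor, we make $f_e=0$ without affecting the other chords. After doing this for all four chords, $\Phi$ is admissible for the graph with the chords contracted. That graph is planar, so $\Phi$ is standard.

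For the induction step, let $W$ be the span of the squares $e\otimes e$, and note the following.
\begin{itemize}
\item[$(*)$] If $e=uv$ and $\beta\in W$ vanishes on $\ker e\times\ker e$, then $\beta(z,\cdot)$ lies in the span of $L_u\cup L_v$ for every $z$.
\end{itemize}
Indeed, on $\ker e$ an edge outside $L_u\cup L_v$ is nonzero and not proportional to any other. By Lemma \ref{lem:del}(b) its square does not occur in $\beta$.

Let $e=uv$ be the new edge of $\Gamma$. Choose $a\in L_u-e$ and $b\in L_v-e$. On $X'=\ker e=H_1(\Gamma')$ they become the two subdivided edges. Choose $z\in X$ with $e(z)=1$ and $a(z)=b(z)=0$. By induction $\Phi|_{X'}$ is standard. Standard tensors lift from $\Gamma'$ to $\Gamma$, so we may assume $\Phi|_{X'}=0$. Applying $(*)$ to $\Phi(x,\cdot,\cdot)$ for $x\in X'$ gives
\[
\Phi(z,\cdot,\cdot)|_{X'}=c_1\,a\otimes a+c_2\,b\otimes b+c_3\,(a\otimes b+b\otimes a).
\]
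This form is a combination of the squares of the edges of $\Gamma'$. If $c_3\ne0$, then so is $a\otimes b+b\otimes a$, and $(*)$ for the edge $a$ of $\Gamma'$ shows that $b$ is adjacent to $a$. Hence $c_3=0$. Subtracting symmetric tensors in the planes $\langle e,a\rangle$ and $\langle e,b\rangle$ which vanish on $X'$, we make $c_1=c_2=0$. Now $(*)$ applies to $\Phi(z,\cdot,\cdot)$ and gives $\Phi(z,z,\cdot)\in\langle e,a,b\rangle$. So $\Phi$ is a sum of symmetric tensors in these two planes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
The group $D(E)$ is finitely generated and is a direct summand of $\Lambda(E)$. So it suffices to show that for every field $F$, each $\phi:\Lambda(E)\to F$ is given by a quadratic function. We use cellular chains on $\bT$ and identify $H_{r-i}(\bT,F)$ with $\bigwedge^iV$. The homology of a subtorus injects into that of $\bT$.

\emph{Step 1: the obstruction.} Represent $\phi$ by functions $\phi_\sigma$ on the vertices of the maximal cells. On a wall $w$ the two neighboring functions differ by the restriction of an affine function $\alpha_w:X\to F$. Make all choices invariant under translations. The coefficient of $\partial\alpha$ at a cell $\tau$ of codimension 2 is an affine function vanishing on $\tau$. It is determined by its linear part, which is a combination of the $e$ that are constant on $\tau$. So the linear part of $\partial\alpha$ can be written as
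\[
\sum_e z_e\otimes e,\qquad z_e \text{ an $(r-2)$-chain in }\bT_e .
\]
By construction this $V$-valued chain is a boundary in $\bT$.

It is enough to choose the $z_e$ so that $z_e=\partial b_e$, with $b_e$ a chain in $\bT_e$. Indeed, subtracting $b_e(w)(e-e(w))$ from $\alpha_w$ then makes $\partial\alpha=0$. Since $\XR$ is contractible, $\alpha_w=\beta_\sigma-\beta_{\sigma'}$ for some affine functions $\beta_\sigma$, unique up to a common summand. The functions $\phi_\sigma-\beta_\sigma$ glue to a function on $X$. Its translates differ from it by affine functions, so it is quadratic.

The $z_e$ are not unique. Given $(r-2)$-chains $c_v$ in $\bT_{L_v}$, we may add $c_v-c_u$ to $z_e$ for each edge $e$, oriented from $u$ to $v$. We call this a \emph{move}.

\emph{Step 2: the boundaries of the $z_e$.} We have $\sum\partial z_e\otimes e=0$. So at a cell of codimension 3 the coefficients of the $\partial z_e$ give a dependence among the edges constant on that cell. These edges form a rank 3 system other than $E_{K_4}$. Either its triangles give a basis of its dependences, or it is a minimal cut $Q$ of four edges whose span contains no other edge. Such a $Q$ is a matching, because two edges at a vertex span the third. Therefore
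\begin{equation}\label{eq:bd}
\partial z_e=y_v-y_u+\sum_{Q\ni e}\pm y_Q ,
\end{equation}
where $y_v$ and $y_Q$ are $(r-3)$-chains in $\bT_{L_v}$ and $\bT_Q$.

\emph{Step 3: all $y_Q$ vanish.} Otherwise, among all sides of the cuts $Q$ with $y_Q\ne0$ choose a smallest one, $U$. Let $Q=\{e,a,b,c\}$ be its cut, with $e=uv$ and $u\in U$. Write $d(\cdot)$ for the size of a cut. Since $d(U-u)=5$ and each cut has at least 3 edges, $U-u$ is connected. So is the complement of $U\cup\{v\}$.

Let $U',U''$ be the sides containing $u$ of two of our cuts through $e$. Counting edges gives $d(U'-U'')+d(U''-U')\le6$. If both differences were nonempty, each would be a single vertex. Its three edges would lie in two matchings, which is impossible. Hence the sides containing $u$ of the cuts through $e$ with nonzero chain are nested: $U=U_1\subsetneq U_2\subsetneq\cdots$.

Suppose that $U_2$ exists, with cut $Q_2$. The cut of $U_2-U$ is the symmetric difference of $Q$ and $Q_2$, and has at most 6 edges. No component of $U_2-U$ is a single vertex, so each has $d\ge4$. Thus $U_2-U$ is connected and receives at least two edges of $Q$, say $a$ and $b$.

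It follows that there are cycles $x,x'$ in $\Gamma-u-v$ which meet $Q$ in exactly $\{a,b\}$ and $\{a,c\}$, and such that $x$ stays inside $U_2$ if $U_2$ exists. Take a general translate in $\bT_e$ of the 2-torus spanned by $x$ and $x'$. It misses $\bT_{L_u}$ and $\bT_{L_v}$. For $i\ge2$ it misses $\bT_{Q_i}$, because its image in the 2-torus $\bT_e/\bT_{Q_i}$ has dimension at most 1. It meets $\bT_Q$ transversally in one point, which we can place in any given maximal cell of $\bT_Q$. Its intersection number with the boundary \eqref{eq:bd} is zero. Hence $y_Q=0$, a contradiction.

\emph{Step 4: making the $z_e$ cycles.} Now \eqref{eq:bd} shows that the $(r-4)$-chain $\partial y_v$ is independent of $v$. It is supported in $\bigcap_v\bT_{L_v}=\{0\}$, and $r\ge5$, so it vanishes. Likewise the class of $y_v$ in $H_{r-3}(\bT,F)$ is independent of $v$. It comes from every $\bT_e$, so it is zero. Thus $y_v$ is a boundary in $\bT_{L_v}$, and after a move all $z_e$ are cycles.

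\emph{Step 5: making them boundaries.} The class of $z_e$ in $\bigwedge^2V$ has the form $e\wedge f_e$. By Step 1, $\sum e\otimes(e\wedge f_e)=0$. This says exactly that $\sum e\otimes e\otimes f_e$ is symmetric, so it is standard by Lemma \ref{lem:petri}. A move by the fundamental cycle of $\bT_{L_v}$ changes it by $\pm$ the triangle tensor of $L_v$. After such moves each $f_e$ is a multiple of $e$, and so $z_e$ is a boundary in $\bT_e$.
\end{proof}

\section{How the pieces fit together}\label{sec:glue}

Call a system $E$ an \emph{amalgam} if $E=E_1\cup E_2$, where neither $E_i$ spans, and $L=E_1\cap E_2$ is empty, a single element or a triangle, and spans the intersection of the spans of the $E_i$.

\begin{lem}\label{lem:amalgam}
If Theorem \ref{thm:comb} holds for $E_1$ and $E_2$, then it holds for their amalgam $E$.
\end{lem}

\begin{proof}
Put $X_i=X_{E_i}$ and $Y_i=\ker(X_i\to X_L)$. Then $X=X_1\times_{X_L}X_2$. The cells of $\Delta_L$ are simplices, and each cell of $\Delta_{E_i}$ maps onto one of them. The cells of $\Delta_E$ are the fiber products $\delta_1\times_\tau\delta_2$ of cells mapping onto the same simplex $\tau$.

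\emph{Exceptional subsets.} If an exceptional $K$ were in neither $E_i$, it would be the union of the two proper flats $K\cap E_i$, with ranks adding up to at most $\operatorname{rk}K+2$. Their complements would contain disjoint cocircuits. But $K_{3,3}$ has no two edge-disjoint cycles. In $R_{10}$ the binary cocycles have sizes $0,4,6,10$, so disjoint cocircuits are complementary and the ranks add up to $8>7$. Hence $\cK(E)=\cK(E_1)\sqcup\cK(E_2)$. As $|L|\le3$, part (3) follows.

\emph{The map $D(E)\to D(E_1)\oplus D(E_2)$ is injective.} It suffices to write any homomorphism $\phi$ from $\Lambda(E)$ to an abelian group as a sum of homomorphisms factoring through $\pi$, $\Lambda(E_1)$ and $\Lambda(E_2)$.

Over $0\in X_L$ we have a product decomposition of $Y_{1,\bR}\times Y_{2,\bR}$. Given an oriented edge in each factor, evaluate $\phi$ on the relation of the parallelogram they span. In each argument this is a translation invariant 1-cocycle on a vector space, so it depends linearly on the edge vector. We obtain a bilinear form on $Y_1\times Y_2$. It extends to a symmetric form on $X$, because $X/(Y_1\oplus Y_2)=X_L$ is free. Subtracting the corresponding quadratic function, we may assume that $\phi$ vanishes on all these parallelograms and their translates.

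Over each vertex of $\tau$, the vertex set of $\delta_1\times_\tau\delta_2$ is a product. So on this cell $\phi=\phi_1+\phi_2$, with $\phi_i$ a function on the vertices of $\delta_i$. The summands are unique up to functions on the vertices of $\tau$, and these are affine. Hence $\phi_1$ modulo affine functions is well defined and compatible with faces and translations. It does not depend on $\delta_2$, because the cells $\delta_2$ over $\tau$ decompose the connected fiber over an interior point of $\tau$. So $\phi_1$ is a homomorphism on $\Lambda(E_1)$, and similarly for $\phi_2$.

\emph{For $e\in E_1$ the image of $D_e(E)$ contains $D_e(E_1)\oplus0$.} Suppose first that $e\notin L$. Extend a basis of $L$ to a basis of $E_2$ and set the added forms equal to zero. This defines a section $X_1\to X$. On it each element of $E_2$ restricts to zero or, up to sign, to an element of $L$. So $e$-loops of $E_1$ lift to $e$-loops of $E$, and \eqref{eq:funct} applies to the second component.

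Now let $e\in L$. All $e$-crossings of $L$ are translates of each other, and adjacent ones are equal. So the terms $\rho_i$ of an $e$-loop of $E_1$ have a common image in $\bZ[X_L]$, and the closing translation lies in $Y_1$. Take an $e$-crossing $\rho'$ of $E_2$ with the same image. Choose $\tilde\rho_i\in\bZ[X]$ which projects to $\rho_i$ and $\rho'$ and is supported in the fiber product of their supports. This amounts to choosing integer matrices with prescribed row and column sums. Take the last $\tilde\rho_i$ to be the translate of the first. Two consecutive supports together are $f$-narrow for all $f\ne e$, so we get an $e$-loop of $E$. It projects to the given loop and to a constant one.

The same holds with the indices exchanged. By hypothesis the groups $D_e(E_i)$ generate $D(E_i)$. Together with \eqref{eq:funct} this proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
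We argue by induction on the rank, using reductions that were applied to toroidal compactifications in \cite{AB,MV}. Seymour's theorem \cite{Se} (see \cite{DG} for this language) says that a system is graphic, cographic, isomorphic to $R_{10}$, or a spanning subset of an amalgam. By Section \ref{sec:count}, Proposition \ref{prop:exc} and Lemma \ref{lem:amalgam}, only $E=E_\Gamma$ remains. We may assume $r\ge4$, as smaller systems are graphic.

Remove the vertices of valency 1, suppress those of valency 2, and split those of valency greater than 3. This preserves $H_1$ and can only enlarge $E$, so we may assume that $\Gamma$ is cubic. If some cut with at most 3 edges has cycles on both sides, choose one whose sides are connected. The edges meeting either side then exhibit $E$ as an amalgam. Otherwise $\Gamma$ is $K_{3,3}$ or is as in Section \ref{sec:cubic}, and Proposition \ref{prop:exc} or \ref{prop:cubic} applies.
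\end{proof}

\section{Where the local equations come from}\label{sec:eq}

Infinitesimal families of triples are described in \cite[\S5.9]{A2} by semigroup algebras. We rederive the form of this description that we need, and then compute the algebra. The constants below are the periodic version of the coordinates on a toric Hilbert scheme \cite{PS}. Reducing them to walls and cells of codimension 2 is in the spirit of \cite{GS}.

Let $A$ be a $k$-algebra, and grade $A[\xi_x:x\in X]$ by weight. Call a monomial $\xi^\by$ \emph{cellular} if its support lies in a cell. Each weight $(d,x)$ with $d>0$ has one. A \emph{periodic algebra} over $A$ is a quotient $R$ of this ring by a homogeneous, translation invariant ideal, such that every cellular monomial is a basis of its graded piece. Write $\xi^\bx=a(\bx,\by)\,\xi^\by$ for $\by$ cellular of the same weight as $\bx$. Then $R$ amounts to a translation invariant collection of constants with
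\begin{equation}\label{eq:const}
a(\by,\by)=1,\qquad a(\bx+\bw,\bz)=a(\bx,\by)\,a(\by+\bw,\bz)
\end{equation}
for all monomials $\xi^\bw$. Let $\Omega_E$ be the $k$-algebra with these generators and relations.

\begin{prop}\label{prop:ring}
There is an isomorphism
\[
\Omega_E\simeq k[\im\pi]\,[\,t_e\ (e\in E),\ v_K^{\pm1}\ (K\in\cK(E))\,]\big/\big(t_e(v_K-1):e\in K\big)
\]
under which $a(\bx,\by)$ is a unit times $\prod_e t_e^{q_e(\bx-\by)}$.
\end{prop}

\begin{proof}
Denote the right side by $\Omega'$. Choose retractions $\phi_K:\Lambda(K)\to D(K)\simeq\bZ$. By Theorem \ref{thm:comb}, $\pi$ and the $\phi_K$ identify $\Lambda(E)$ with $\im\pi\oplus\bZ^{\cK(E)}$, and
\[
\Omega'=k[\Lambda(E)][t_e]\big/\big(t_e(\chi^\lambda-1):\lambda\in D_e(E)\big),
\]
where $\chi^\lambda$ is the monomial of $\lambda$.

\emph{A map $\Omega'\to\Omega_E$.} Let $R$ be the universal periodic algebra over $A=\Omega_E$. Let $R_\delta$ be obtained by inverting the $\xi_x$ with $x\in\delta$. A Laurent monomial in $R_\delta$ supported in a cell containing $\delta$ is a basis of its graded piece; in particular, the piece of weight 0 is $A$. Thus $\lambda\in\bL_\delta$ gives a unit $\xi^\lambda\in A$, and we obtain a homomorphism $\Lambda(E)\to A^*$. A crossing $\rho$ gives an element $\xi^\rho\in(R_w)_0=A$. For adjacent crossings, $\xi^\rho=\xi^{\langle\rho-\rho'\rangle}\xi^{\rho'}$. By Lemma \ref{lem:conn}, all $e$-crossings give the same element $t_e=\xi^{\rho_e}$ up to $\Lambda(E)$. Going around a loop with monodromy $\lambda$ gives $t_e(\xi^\lambda-1)=0$. This defines the map.

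\emph{It is surjective.} Write $\sim$ for equality up to $\Lambda(E)$. For a maximal cell $\sigma$ and $x\in X$ we have $\xi_x=a_\sigma(x)\xi^\bn$ in $R_\sigma$, with $\bn$ supported in $\sigma$. The constant $a_\sigma(x)$ is well defined up to $\sim$. Taking $\sigma$ to contain $\by$, we see that $a(\bx,\by)$ is a product of such constants, up to $\sim$.

If $x\in\sigma$ then $a_\sigma(x)\sim1$. Otherwise $x$ lies at lattice distance $j\ge1$ beyond some wall $w$ of $\sigma$, say in a hyperplane $e=m$. Let $\sigma'$ be the cell across $w$, and $x'$ a vertex of $\sigma'$ outside $w$. In $R_w$ we have $\xi_x=b\,\xi_{x'}^j\xi^{\bn'}$ with $b\in A$ and $\bn'$ supported in $w$. Localizing further gives $a_{\sigma'}(x)\sim b$ and $a_\sigma(x)\sim t_e^jb$. By induction on the number of hyperplanes separating $x$ from the interior of $\sigma$, the constant $a_\sigma(x)$ is in the image.

\emph{It is injective.} We exhibit a solution of \eqref{eq:const} in $\Omega'$. By Lemma \ref{lem:del}(b), the class of $\bx-\by$ in $\Sym^2X$ is $\mu+\sum n_e\rho_e$, with $\mu\in\im\pi$ and $n_e=q_e(\bx-\by)$. By convexity $n_e\ge0$. Equality holds exactly when $\bx$ is $e$-narrow, and then $e$ takes the same values on $\bx$ and $\by$. Put
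\[
a(\bx,\by)=\chi^\mu\prod_e t_e^{n_e}\prod_K v_K^{m_K},
\]
where $m_K=\phi_K(\bx-\by)$ if $n_e=0$ for all $e\in K$, and $m_K=0$ otherwise. In \eqref{eq:const} the exponents $\mu$ and $n_e$ are additive. If $\bx+\bw$ is $e$-narrow for all $e\in K$, then all the monomials involved project into one cell of $\Delta_K$, and $m_K$ is additive too. If not, both sides are divisible by some $t_e$ with $e\in K$, and the power of $v_K$ does not matter.

So we have a map $\Omega_E\to\Omega'$. The composite $\Omega'\to\Omega_E\to\Omega'$ fixes $k[\Lambda(E)]$ and multiplies each $t_e$ by a monomial in the $v_K^{\pm1}$. Hence it is an automorphism.
\end{proof}

Now let $p=(G,P,\Theta)$ have type $\Delta_E$. Let $T$ and $B$ be the toric and abelian parts of $G$, and put $h=\dim B=g-r$. We take the following description of $p$ from \cite[\S\S4.3, 5.2--5.4]{A2}.
\begin{enumerate}
\item[(a)] $(P,\cO(\Theta))=(\wP,\wL)/X$ for an \'etale cover $\wP$ with commuting actions of $G$ and $X$. The sheaf $\wL$ is $T$-linearized, and $y\in X$ shifts the weights of sections of $\wL^d$ by $dy$.
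\item[(b)] There is a $G$-equivariant map $f:\wP\to B'$ to a $B$-torsor, on which $X$ acts through a homomorphism $c:X\to B$.
\item[(c)] For $d>0$ the weight $x$ part $\cR_{(d,x)}$ of $f_*\wL^d$ is invertible, and $\wP=\Proj\bigoplus_m\cR_m$, where $\cR_0=\cO_{B'}$. The product $\cR_m\otimes\cR_{m'}\to\cR_{m+m'}$ is an isomorphism if $m,m'$ lie in the cone over a cell.
\item[(d)] The sheaves $\cM_x=\cR_{(1,x)}$ are principal polarizations, and the equation of $\Theta$ pulls back to $\sum\theta_x$, where $\theta_x$ generates $H^0(\cM_x)$.
\item[(e)] All products other than those in (c) are zero.
\end{enumerate}

\begin{prop}\label{prop:def}
The deformations of $p$ are prorepresented by a power series ring in $h(h+1)/2+hr$ variables over the completion of $\Omega_E$ at a point where all $t_e$ vanish.
\end{prop}

\begin{proof}
The scheme $\wP$ is glued from projective toric bundles $P_\delta\to B'$. Resolve $\cO_{\wP}$ by the sheaves $\cO_{P_\delta}$, ordered by codimension. For $d\ge0$, the weight $m=(d,x)$ part of $Rf_*\wL^d$ is then computed by the complex of cells whose cones contain $m$, and this complex has no higher cohomology. Hence
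\begin{equation}\label{eq:van}
f_*\cO_{\wP}=\cO_{B'},\qquad R^if_*\wL^d=0\quad(i>0,\ d\ge0).
\end{equation}

\emph{Properties \textup{(a)--(d)} persist} in a deformation over an Artin local $k$-algebra $A$. The torus $T$ and the \'etale cover with its two actions lift uniquely. The linearization also lifts. Indeed, over a small extension the transition functions of $\wL$ on a $T$-invariant affine cover are homogeneous up to an error, which is a 1-cocycle of $\cO$ on the closed fiber with no invariant part. By \eqref{eq:van} the group $H^1(\cO)$ is invariant, so the error is a coboundary. Two linearizations differ by a character, so the lift is unique and (a) holds.

By \eqref{eq:van} and induction on the length of $A$, the sheaves $f_*\wL^d$ and their weight parts are flat and commute with reduction. For $d=0$ this gives a deformation of $B'$. On it $T$ acts trivially, so it is a $B$-torsor, and $X$ acts by translations since it commutes with $B$. The remaining assertions of (b)--(d) follow from flatness and Nakayama's lemma.

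By \cite[\S3]{A2}, $(B,B',\cM_0,\theta_0)$ is equivalent to a principally polarized abelian scheme. So these data, together with $c$, have a smooth deformation space of dimension $h(h+1)/2+hr$. The action of $X$ identifies each $(\cM_x,\theta_x)$ with a translate of $(\cM_0,\theta_0)$.

\emph{Removing the abelian part.} For a relation $\bn=\sum n_x[x]$ the sheaf $\bigotimes\cM_x^{n_x}$ is trivial, by the theorem of the square. Pairs consisting of a relation and a trivialization form an extension $\cG$ of the $X$-module $I^2$ by $A^*$. We claim that it splits. Taking coinvariants gives an exact sequence
\[
H_1(X,I^2)\to A^*\to\cG_X\to\Sym^2X\to0 .
\]
The image of a given class in $H_1(X,I^2)$ is functorial in $c$, so it is an invertible function on the abelian scheme $\Hom(X,B)$. This function is constant, and it equals $1$ at $c=0$. Thus $A^*\to\cG_X$ is injective. As $\Sym^2X$ is free, it has a retraction, which proves the claim.

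Choose a splitting once, over the universal deformation of $(B,\cM_0,c)$. It gives sheaves $\cM^m$ for $m\in\bX$, multiplicative in $m$ and compatible with $X$, with $\cM^{(1,x)}=\cM_x$. Since $H^0(\cO_{B'})=A$, property (c) now says that $\cR_m=\cM^m\otimes_AR_m$ for a unique periodic algebra $R$ over $A$. By (e), the $t_e$ lie in the maximal ideal.

\emph{The converse.} Given deformations of $(B,\cM_0,c)$ and of $R$, put $\wP=\Proj\bigoplus\cM^m\otimes R_m$. This is a flat deformation on which $X$ acts, so it descends to a deformation of $P$ with its line bundle. The $t_e$ are nilpotent, so by Proposition \ref{prop:ring} only finitely many $\xi_x$ are nonzero on each chart $\xi_y\ne0$. Hence $\sum\theta_x\xi_x$ defines $\Theta$.

The algebraically trivial sheaves $\cM^{(0,x)}$ define a $T$-torsor over $B'$, and each open stratum of $\wP$ is isomorphic to it. Its $T$-equivariant automorphisms covering translations form a semiabelian scheme $G$, which acts on $\wP$. This action commutes with $X$ on the open strata, and so everywhere, as these strata are schematically dense. If the data came from a deformation of $p$, each open stratum identifies the original group with this $G$. These identifications agree, because $\Hom(B,T)=0$. So the two constructions are mutually inverse.
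\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The rank of $\im\pi$ is $r(r+1)/2-|E|$. By Propositions \ref{prop:ring} and \ref{prop:def}, the deformation ring of $p$ is the completion of
\[
k[s_1,\dots,s_n,\ t_e,\ u_K]\big/\big(t_eu_K:e\in K\big),\qquad u_K=v_K-1,
\]
at a point with $s=0$ and $t=0$. This is a squarefree monomial ideal. Its components are indexed by the unions $S$ of exceptional subsets, and are given by $t_e=0$ for $e\in S$ and $u_K=0$ for $K\not\subset S$. Their dimensions are $g(g+1)/2-|S|+|\cK(S)|$.

By Theorem \ref{thm:comb}(3), this is at most $g(g+1)/2-8$ unless $S$ is empty. The main component has dimension $g(g+1)/2$ and passes through $p$. Hence all $u_K$ vanish at $p$, the branch $u=0$ is the main component, and all other branches belong to ETs.
\end{proof}

\begin{thebibliography}{CKV}

\bibitem[A1]{A1} V.~Alexeev, \emph{On extra components in the functorial compactification of $A_g$}, Moduli of abelian varieties (Texel Island, 1999), Progr. Math. 195, Birkh\"auser, 2001; arXiv:math/9905142.

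\bibitem[A2]{A2} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002), 611--708.

\bibitem[A3]{A3} V.~Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. RIMS \textbf{40} (2004), 1241--1265.

\bibitem[AB]{AB} V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. \textbf{188} (2012), 175--196.

\bibitem[BT]{BT} S.~Baum and L.~E. Trotter, \emph{Integer rounding and polyhedral decomposition for totally unimodular systems}, Lecture Notes in Econom. and Math. Systems 157, Springer, 1978, 15--23.

\bibitem[BE]{BE} D.~Bayer and D.~Eisenbud, \emph{Graph curves}, Adv. Math. \textbf{86} (1991), 1--40.

\bibitem[CV]{CV} L.~Caporaso and F.~Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. \textbf{13} (2011), 1289--1329.

\bibitem[CKV]{CKV} S.~Casalaina-Martin, J.~L. Kass and F.~Viviani, \emph{The local structure of compactified Jacobians}, Proc. London Math. Soc. \textbf{110} (2015), 510--542.

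\bibitem[DG]{DG} V.~Danilov and V.~Grishukhin, \emph{Maximal unimodular systems of vectors}, European J. Combin. \textbf{20} (1999), 507--526.

\bibitem[DSG]{DSG} M.~Dutour Sikiri\'c and A.~Garber, \emph{Periodic triangulations of $\bZ^n$}, arXiv:1810.10911.

\bibitem[ERS]{ERS} R.~Ehrenborg, M.~Readdy and M.~Slone, \emph{Affine and toric hyperplane arrangements}, Discrete Comput. Geom. \textbf{41} (2009), 481--512.

\bibitem[ER]{ER} R.~M. Erdahl and S.~S. Ryshkov, \emph{On lattice dicing}, European J. Combin. \textbf{15} (1994), 459--481.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. \textbf{174} (2011), 1301--1428.

\bibitem[Gw]{Gw} T.~Gwena, \emph{Degenerations of cubic threefolds and matroids}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1317--1323.

\bibitem[MV]{MV} M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012), 1521--1554.

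\bibitem[Ol]{Ol} M.~Olsson, \emph{Compactifying moduli spaces for abelian varieties}, Lecture Notes in Math. 1958, Springer, 2008.

\bibitem[Ox]{Ox} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[PS]{PS} I.~Peeva and M.~Stillman, \emph{Local equations for the toric Hilbert scheme}, Adv. in Appl. Math. \textbf{25} (2000), 307--321.

\bibitem[Se]{Se} P.~D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B \textbf{28} (1980), 305--359.

\bibitem[Wo]{Wo} N.~C. Wormald, \emph{Classifying $k$-connected cubic graphs}, Combinatorial Mathematics VI, Lecture Notes in Math. 748, Springer, 1979, 199--206.

\end{thebibliography}

\end{document}
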